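# Depth can commute with all ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monk asked whether ZFC provides an ultraproduct of Boolean algebras whose depth exceeds the ultraproduct of the depths. We show that it does not, assuming the consistency of a proper class of supercompact cardinals. In our model GCH holds, every uniform ultrafilter is regular, and both depth and algebraic density commute with every ultraproduct of infinite Boolean algebras. The main tool is a forcing that makes all uniform ultrafilters on a regular cardinal regular and can be combined with strong compactness principles.

## 1. Introduction

For which cardinal invariants of infinite Boolean algebras can the equation

$$\operatorname{inv}\Big(\prod_{i\in I}B_i/D\Big)=\Big|\prod_{i\in I}\operatorname{inv}(B_i)/D\Big|\tag{1}$$

hold for all algebras and all ultrafilters?

For the algebraic density $\pi$, Koppelberg and Shelah [KS] proved (1) for regular ultrafilters under SCH, and showed that it can consistently fail. There are ZFC counterexamples for topological density [RS], and for length, spread, hereditary density and hereditary Lindelöf degree [S1].

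The *depth* of a partial order is the supremum of the cardinals $\tau$ for which it has a strictly increasing $\tau$-sequence. For depth, the inequality $\ge$ in (1) consistently always holds [M1, Theorem 4.14]. Problem 12 of [M1] concerns the other direction:

> Can one prove in ZFC that there is an ultraproduct with $\operatorname{Depth}(\prod B_i/D)>|\prod\operatorname{Depth}(B_i)/D|$?

**Previous results.** Suppose that $\nu^{|I|}=\nu$ and that each $B_i$ has depth at most $\nu$.

* In $L$, Shelah used square sequences to construct such ultraproducts with depth greater than $\nu$ [S2, §5].
* Garti and Shelah proved that the depth is always at most $\nu^+$ [GS1].
* Shelah proved that it is at most $\nu$ if a strongly compact cardinal lies in $(|I|,\nu]$ [S3].
* For a fixed size of the index set, Golshani and Shelah obtained bounds of this kind after collapsing a supercompact cardinal [GoS].

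An early version of [S3] announced a ZFC example, and this announcement is recorded in [M2]. It is incompatible with the theorem of the published version. Garti and Shelah subsequently list the problem as open [GS2]. We settle it.

**Theorem.** *If ZFC is consistent with a proper class of supercompact cardinals, then ZFC + GCH is consistent with the conjunction of the following statements.*

**(a)** *Every uniform ultrafilter on an infinite set is regular.*

**(b)** *For every ultrafilter $D$ on any set $I$, and all partial orders $P_i$ that contain a strictly increasing $\omega$-sequence,*
$$\operatorname{Depth}\Big(\prod_{i\in I}P_i/D\Big)=\Big|\prod_{i\in I}\operatorname{Depth}(P_i)/D\Big|.$$
*In particular, this holds for all infinite Boolean algebras.*

**(c)** *Equation (1) holds for $\pi$, for all ultrafilters and all infinite Boolean algebras.*

There are two sources of counterexamples to (b), and they must be removed together.

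The first is nontrivial coherent sequences, such as those obtained from square. We remove these by a variant of the narrow system property, whose global consistency is due to Lambie-Hanson [L].

The second is nonregular ultrafilters, for which the right side of (1) can be small. These can exist even on $\omega_1$ [FMS]. All uniform ultrafilters are regular in $L$ by Donder's theorem [D], but $L$ has square sequences. We therefore force regularity directly (§3), and show that the forcing is compatible with the required compactness (§§4–5).

Section 6 shows that both obstacles are real, and that a large cardinal hypothesis is necessary.

**Conventions.** An ultrafilter on $I$ is *uniform* if all its members have size $|I|$. It is *$\tau$-regular* if it contains sets $X_\alpha$, $\alpha<\tau$, such that each point lies in $X_\alpha$ for only finitely many $\alpha$. Such a family is called *point-finite*. The ultrafilter is *regular* if it is $|I|$-regular.

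A forcing is *$\kappa$-closed* if decreasing sequences of length less than $\kappa$ have lower bounds. We use Easton's lemma: if $\kappa$ is regular, $A$ is $\kappa$-cc and $C$ is $\kappa$-closed, then every sequence of ordinals of length less than $\kappa$ in $V^{A\times C}$ lies in $V^A$. Standard facts about forcing can be found in [J].

## 2. Two principles that imply the theorem

For a regular uncountable cardinal $\kappa$, consider the following statement.

> $\mathrm{Reg}(\kappa)$: There are functions $g_i:i\to2$, for $i<\kappa$, such that for every $h:\kappa\to2$ there is an unbounded $B\subseteq\kappa$ for which all the sets $\{\alpha\in B\cap i:g_i(\alpha)=h(\alpha)\}$ are finite.

Let $\mu$ be an infinite cardinal. A *$\mu$-system* consists of:

* an ultrafilter $D$ on $\mu$;
* a family $\Lambda$ of sets, with union $X$, such that any $\mu^+$ or fewer members of $\Lambda$ are contained in a single member;
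* functions $f_x:\mu\to\mathcal P(x)$, for $x\in\Lambda$, such that whenever $x\subseteq y$ we have $f_x(i)=f_y(i)\cap x$ for $D$-almost all $i$.

A *solution* is a function $f:\mu\to\mathcal P(X)$ such that $\{i:f_x(i)=f(i)\cap x\}\in D$ for every $x\in\Lambda$.

> $\mathrm{Coh}(\mu)$: Every $\mu$-system has a solution.

**Lemma 2.1.** *$\mathrm{Reg}(\kappa)$ implies that every uniform ultrafilter $D$ on $\kappa$ is regular.*

*Proof.* For each $\alpha<\kappa$ choose $h(\alpha)$ so that
$$X_\alpha=\{i>\alpha:g_i(\alpha)=h(\alpha)\}\in D.$$
Take $B$ for this $h$. Then $\langle X_\alpha:\alpha\in B\rangle$ is point-finite. ∎

The next proof uses Silver's factorization argument for indecomposable ultrafilters. It follows the pattern of Goldberg's analysis of such ultrafilters above a strongly compact cardinal [G]; see also [LRZ].

**Lemma 2.2.** *Assume GCH, that there is no measurable cardinal, and that all instances of $\mathrm{Reg}$ and $\mathrm{Coh}$ hold. Then every uniform ultrafilter on an infinite cardinal $\kappa$ is regular.*

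*Proof.* We use induction on $\kappa$. The case $\kappa=\omega$ is trivial, and Lemma 2.1 handles the other regular cardinals. Let $D$ be uniform on a singular $\kappa$.

Suppose for a contradiction that some infinite $\mu<\kappa$ has the following property:

$(*)$ Every function on $\kappa$ with fewer than $\kappa$ values takes at most $\mu$ values on some member of $D$.

Say that $\psi$ *factors through* $\varphi$ if $\psi=\bar\psi\circ\varphi$ modulo $D$ for some function $\bar\psi$. Any family of at most $(2^\mu)^+$ functions $\kappa\to\mu$ factors through a single function $\kappa\to\mu$. To see this, apply $(*)$ to the product of the family, which has fewer than $\kappa$ values because $\kappa$ is a strong limit.

There are only $2^\mu$ functions $\bar\psi:\mu\to\mu$, so it follows that $|\mu^\kappa/D|\le2^\mu$. Hence all functions $\kappa\to\mu$ factor through one $\varphi:\kappa\to\mu$. By $(*)$, so does every function on $\kappa$ with fewer than $\kappa$ values.

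Let $\Lambda=[\mathcal P(\kappa)]^{\le\mu^+}$. For $x\in\Lambda$ and $\alpha<\kappa$ put
$$t_x(\alpha)=\{A\in x:\alpha\in A\}.$$
Choose $f_x:\mu\to\mathcal P(x)$ with $t_x=f_x\circ\varphi$ modulo $D$. These functions form a $\mu$-system for the image ultrafilter $\varphi_*D$. Let $f$ be a solution.

For each $i<\mu$ there is a countable $x_i\subseteq\mathcal P(\kappa)$ such that at most one $\alpha$ satisfies $t_{x_i}(\alpha)=f(i)\cap x_i$. If $f(i)$ is the principal ultrafilter at $\beta$, take $x_i=\{\{\beta\}\}$. Otherwise $f(i)$ is not a countably complete ultrafilter, since there is no measurable cardinal. In that case let $x_i$ consist of countably many sets witnessing this failure.

Put $x=\bigcup_i x_i$. The set
$$\{\alpha:t_x(\alpha)=f(\varphi(\alpha))\cap x\}$$
belongs to $D$, and $\varphi$ is injective on it. This contradicts uniformity.

Thus $(*)$ fails for every infinite $\mu<\kappa$. So for each such $\mu$, some image of $D$ restricts to a uniform ultrafilter on a set of size strictly between $\mu$ and $\kappa$. By induction, $D$ is $\mu$-regular for every $\mu<\kappa$.

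Choose cardinals $\kappa_\xi$, for $\xi<\operatorname{cf}\kappa$, cofinal in $\kappa$. Choose in $D$ a point-finite family $\langle Y_\xi:\xi<\operatorname{cf}\kappa\rangle$ and, for each $\xi$, a point-finite family $\langle Z_{\xi\alpha}:\alpha<\kappa_\xi\rangle$. The sets $Y_\xi\cap Z_{\xi\alpha}$ show that $D$ is $\kappa$-regular. ∎

The next lemma shows that long chains in ultraproducts give rise to $\mu$-systems. Its use of an intermediate element is adapted from [S3] and [GS1].

**Lemma 2.3.** *Assume $\mathrm{Coh}(\mu)$. Let $D$ be an ultrafilter on $\mu$, and let $\nu$ be an infinite cardinal with $\nu^\mu=\nu$. If $\prod P_i/D$ has a strictly increasing $\nu^+$-sequence, then so do $D$-almost all $P_i$.*

*Proof.* Put $\lambda=\nu^+$, so $\lambda\ge\mu^{++}$. Let $\langle a_\alpha/D:\alpha<\lambda\rangle$ be strictly increasing. Define strict partial orders on $\lambda$ by
$$\alpha<_i\beta\iff\alpha<\beta\text{ and }a_\alpha(i)<a_\beta(i).$$
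If $\alpha<\beta$, then $\alpha<_i\beta$ for almost all $i$.

For a partial function $w$ from $\mu$ to $\lambda$, let $F(w)$ be the least $\beta<\lambda$ such that $w(i)<_i\beta$ for all $i\in\operatorname{dom}w$. Put $F(w)=0$ if there is no such $\beta$. Let $\Lambda$ be the set of $\delta<\lambda$ of cofinality $\mu^+$ such that $F(w)<\delta$ whenever $\operatorname{ran}w\subseteq\delta$. Since $\nu^\mu=\nu$, this set is unbounded in $\lambda$.

For $\delta\in\Lambda$ put $f_\delta(i)=\{\alpha:\alpha<_i\delta\}$. We claim that these functions form a $\mu$-system. Let $\delta<\delta'$ be in $\Lambda$. For almost all $i$ we have $\delta<_i\delta'$, and hence $f_\delta(i)\subseteq f_{\delta'}(i)\cap\delta$.

Let $J$ be the set of $i$ for which the reverse inclusion fails. For $i\in J$ choose
$$w(i)\in(f_{\delta'}(i)\cap\delta)\setminus f_\delta(i).$$
The ordinal $\delta'$ is a bound of the kind in the definition of $F(w)$. So $\beta=F(w)$ is such a bound, and $\beta<\delta$. If $i\in J$ and $\beta<_i\delta$, then $w(i)<_i\beta<_i\delta$, which is impossible. Thus $J\notin D$, and the claim follows.

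Let $f$ be a solution, and put
$$C_i=\{\delta\in\Lambda:\delta\in f(i)\text{ and }f(i)\cap\delta=f_\delta(i)\}.$$
Each $C_i$ is a $<_i$-chain. Each $\delta\in\Lambda$ belongs to almost all $C_i$: if $\delta'\in\Lambda$ is above $\delta$, then $\delta\in f_{\delta'}(i)\subseteq f(i)$ for almost all $i$.

Now take $\delta\in\Lambda$ above all those $C_i$ that are bounded in $\lambda$. It belongs to almost all $C_i$, so almost all $C_i$ are unbounded. ∎

**Proposition 2.4.** *The hypotheses of Lemma 2.2 imply (a), (b) and (c).*

*Proof.* Statement (a) is Lemma 2.2. For principal ultrafilters, (b) and (c) are trivial. After restricting to a member of least size, we may therefore assume that $D$ is a regular ultrafilter on an infinite cardinal $\mu$.

Statement (c) now follows from [KS, §1]. The equality is proved there for regular $D$ when almost all $\pi(B_i)\le2^\mu$, and under SCH when almost all $\pi(B_i)>2^\mu$.

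For (b), put $\lambda_i=\operatorname{Depth}(P_i)$. Let $\lambda$ be the least cardinal such that $\lambda_i\le\lambda$ almost everywhere, and let $\nu=\lambda^\mu$. Both sides of (b) are at most $\nu$, the left side by Lemma 2.3.

The lower bound is standard. Suppose that, almost everywhere, $\tau_i\le\lambda_i$ is $\omega$ or an infinite successor cardinal. Then $\tau_i$ embeds in $P_i$, so both sides of (b) are at least $\operatorname{cf}(\prod\tau_i/D)$. Fix a point-finite family $\langle X_\alpha:\alpha<\mu\rangle$ in $D$.

*Case 1: $\lambda\le\mu$, so $\nu=\mu^+$.* Take $\tau_i=\omega$. Any functions $e_\alpha:\mu\to\omega$, for $\alpha<\mu$, are strictly bounded modulo $D$ by $i\mapsto\sup\{e_\alpha(i)+1:i\in X_\alpha\}$. So the cofinality is at least $\mu^+$.

*Case 2: $\operatorname{cf}\lambda>\mu$, so $\nu=\lambda$.* Take $\tau_i=\tau$ for any successor cardinal $\tau\in(\mu,\lambda]$. The cofinality is $\tau$, and these cardinals have supremum $\lambda$.

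*Case 3: $\operatorname{cf}\lambda\le\mu<\lambda$, so $\nu=\lambda^+$.* Let $\{\sigma_\alpha:\alpha<\mu\}$ be a cofinal set of infinite successor cardinals below $\lambda$. Take
$$\tau_i=\max\big(\{\omega\}\cup\{\sigma_\alpha:i\in X_\alpha,\ \sigma_\alpha\le\lambda_i\}\big).$$
For each $\alpha$ we have $\tau_i\ge\sigma_\alpha$ almost everywhere. So the cofinality is at least $\lambda$. Being regular, it is at least $\lambda^+$. ∎

It remains to construct a model of the hypotheses of Lemma 2.2.

## 3. Forcing regularity

An *exact projection* is an order-preserving surjection $\rho:A\to B$ between forcings such that, whenever $s\le\rho(p)$, there is $q\le p$ with $\rho(q)=s$. The image of an $A$-generic filter generates a $B$-generic filter. Every $B$-generic filter arises in this way in a further forcing extension.

The *fibre square* of $\rho$ is
$$A^{(2)}=\{(p,q)\in A\times A:\rho(p)=\rho(q)\},$$
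ordered coordinatewise. Both coordinate maps $A^{(2)}\to A$ are exact projections. A full product of exact projections is exact, and its fibre square is the product of the fibre squares.

A *conflict* between two partial functions is a point at which both are defined and have different values.

Fix a regular uncountable $\kappa$ and sets $Y,Z$ with $|Z|\ge\kappa$.

**The forcing $R(\kappa,Y,Z)$.** A condition $p$ consists of:

* an ordinal $\gamma<\kappa$, called its *height*, and functions $g_i:i\to2$ for $i<\gamma$;
* partial functions $b_\xi$ from $\gamma$ to $2$, called *rows*, indexed by a set $u\in[Y]^{<\kappa}$;
* total functions $h_\eta:\gamma\to2$, called *columns*, indexed by a nonempty set $v\in[Z]^{<\kappa}$.

We require each row to have only finitely many conflicts with each $g_i$ and with each column.

Put $q\le p$ if:

1. $\gamma^q\ge\gamma^p$, and $g_i^q=g_i^p$ for $i<\gamma^p$;
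2. $u^q\supseteq u^p$, and $b_\xi^q\restriction\gamma^p=b_\xi^p$ for $\xi\in u^p$;
3. $v^q\supseteq v^p$, and for each $\eta\in v^p$ the column $h_\eta^q$ extends $h_\eta^p$ and has no conflict at or above $\gamma^p$ with any $b_\xi^q$ for $\xi\in u^p$.

**The forcing $S(\kappa,Y)$.** This is obtained by forgetting the indices of the columns. A condition has $\gamma$, the $g_i$ and the rows as above, together with a nonempty set $\mathcal H$ of fewer than $\kappa$ columns. The finiteness requirement is the same. The order is given by 1, 2 and:

3′. Every $h\in\mathcal H^p$ has an extension in $\mathcal H^q$ with no conflict at or above $\gamma^p$ with any $b_\xi^q$ for $\xi\in u^p$.

We will force with $S$, and use $R$ to analyse the extension.

**Lemma 3.1.**

**(i)** *$R(\kappa,Y,Z)$ is $\kappa$-directed closed.*

**(ii)** *The forgetful map $R(\kappa,Y,Z)\to S(\kappa,Y)$ is an exact projection. Its fibre square is isomorphic to a dense subset of $R(\kappa,Y,Z\times2)$.*

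**(iii)** *In both forcings, for any $\gamma<\kappa$ and $\xi\in Y$, the conditions of height at least $\gamma$ that have a row indexed by $\xi$ are dense.*

*Proof.* (i) Take coordinatewise unions of a directed set of fewer than $\kappa$ conditions. Given a row and a column of the union, some member of the directed set mentions both. By directedness and clause 3, all their conflicts already occur in that member. The same holds for a row and a $g_i$, by clauses 1 and 2. So the union is a condition and a lower bound.

(ii) The map $\rho$ is clearly order-preserving and onto. Suppose $s\le\rho(p)$. For each $\eta\in v^p$, assign to $\eta$ an extension of $h^p_\eta$ in $\mathcal H^s$ as in 3′. Assign unused indices to the other members of $\mathcal H^s$. This gives $q\le p$ with $\rho(q)=s$.

The fibre square consists of those conditions of $R(\kappa,Y,Z\times2)$ in which the two copies of $Z$ carry the same set of columns. These are dense, because columns can be duplicated at unused indices.

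(iii) It suffices to treat $R$. Extend the columns by zeros and leave the rows unchanged. Take the new $g_i$ to be restrictions of one of the extended columns. Add an empty row at $\xi$ if necessary. ∎

**Lemma 3.2.** *Let $\theta>\kappa$ be regular, with $\tau^{<\kappa}<\theta$ for all $\tau<\theta$.*

**(i)** *$R(\kappa,\theta,\kappa)$ and $S(\kappa,\theta)$ are $\theta$-Knaster.*

**(ii)** *If $T$ is $\theta$-cc, then $T\times S(\kappa,\theta)$ forces that the generic sequence $\langle g_i:i<\kappa\rangle$ has the property stated in $\mathrm{Reg}(\kappa)$.*

*Proof.* (i) By counting and the $\Delta$-system lemma, any $\theta$ conditions can be thinned to $\theta$ conditions such that:

* they have the same height, the same $g_i$ and the same columns, with the same indices in the case of $R$;
* their sets of row indices form a $\Delta$-system, and their rows agree on the root.

Any two of these have a common extension, obtained by taking all the rows of both.

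(ii) Write $b_\xi$ for the generic rows. We claim that every $h:\kappa\to2$ in the extension has unboundedly many conflicts with some $b_\xi$.

Suppose some condition forces that $\dot h$ is a counterexample. Below it, choose for each $\xi<\theta$ a condition $(t_\xi,s_\xi)$ such that $\xi\in u^{s_\xi}$ and
$$(t_\xi,s_\xi)\Vdash\text{“all conflicts between }\dot h\text{ and }\dot b_\xi\text{ are below }\gamma^{s_\xi}\text{”}.$$
Thin the $s_\xi$ as in (i), with common height $\gamma$ and common set of columns $\mathcal H$. Discard those $\xi$ that lie in the root. Since $T$ is $\theta$-cc, there remain $\xi\ne\zeta$ such that $t_\xi$ and $t_\zeta$ have a common extension $t$. Note that $\zeta\notin u^{s_\xi}$ and $\xi\notin u^{s_\zeta}$.

Define a condition $s$ of height $\gamma+1$ as follows. Keep the $g_i$ for $i<\gamma$, and let $g_\gamma$ be any member of $\mathcal H$. Take all the rows of $s_\xi$ and $s_\zeta$, and put
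$$b_\xi(\gamma)=0,\qquad b_\zeta(\gamma)=1.$$
Leave the other rows undefined at $\gamma$. Finally let
$$\mathcal H^s=\{k^\frown0,\ k^\frown1:k\in\mathcal H\}.$$
All conflict sets remain finite. The columns $k^\frown0$ witness $s\le s_\xi$, and the columns $k^\frown1$ witness $s\le s_\zeta$. So $(t,s)$ forces both $\dot h(\gamma)=0$ and $\dot h(\gamma)=1$. This contradiction proves the claim.

Given $h$, let $B$ be the unbounded set of its conflicts with a suitable $b_\xi$. If $\alpha\in B\cap i$ and $g_i(\alpha)=h(\alpha)$, then $\alpha$ is a conflict between $g_i$ and $b_\xi$. For each $i$ there are only finitely many such $\alpha$. ∎

In particular, if $\kappa^{<\kappa}=\kappa>\omega$, then $S(\kappa,\kappa^+)$ preserves cofinalities and makes every uniform ultrafilter on $\kappa$ regular.

## 4. A descent lemma

Solutions of a $\mu$-system are unique modulo $D$. This allows us to pull them back along suitable projections.

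**Lemma 4.1.** *Let $\rho:A\to B$ be an exact projection in a transitive model $N$ of ZFC, and let $G$ be $B$-generic over $N$. Let $\mathcal F$ be a $\mu$-system in $N[G]$ whose underlying set $X$ is an ordinal. Suppose that:*

**(i)** *in every $A^{(2)}$-generic extension of $N$ whose generic projects to $G$, all $\mu$-sequences of ordinals belong to $N[G]$;*

**(ii)** *$\mathcal F$ has a solution in $N[K]$ for every $A$-generic $K$ that projects to $G$.*

*Then $\mathcal F$ has a solution in $N[G]$.*

*Proof.* Take an $A^{(2)}$-generic filter projecting to $G$. Its coordinates give $A$-generic filters $K_0$ and $K_1$. Choose solutions $f^0\in N[K_0]$ and $f^1\in N[K_1]$.

Whenever $f^0(i)\ne f^1(i)$, choose a point $a_i$ of their symmetric difference. By (i), the sequence of these points belongs to $N[G]$. So some $x\in\Lambda$ contains them all. The set
$$J=\{i:f^0(i)\cap x=f_x(i)=f^1(i)\cap x\}$$
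belongs to $D$, and $f^0\restriction J=f^1\restriction J$. Therefore
$$y=\{(i,a):i\in J,\ a\in f^0(i)\}$$
belongs to both $N[K_0]$ and $N[K_1]$. It suffices to prove that $y\in N[G]$.

Choose $A$-names $\dot y_0,\dot y_1$ with $\dot y_0^{K_0}=y=\dot y_1^{K_1}$. Choose a condition $(p_0,p_1)$ in the $A^{(2)}$-generic filter that forces these two interpretations to be equal. We claim that
$$y=\{z\in\mu\times X:\exists p\le p_0\ (\rho(p)\in G\text{ and }p\Vdash_A z\in\dot y_0)\}.$$
The inclusion from left to right is clear.

Suppose that $p$ witnesses that $z$ belongs to the right side, but $z\notin y$. Choose $q\in K_1$ below $p_1$ forcing $z\notin\dot y_1$. Choose $s\in G$ below $\rho(p)$ and $\rho(q)$. By exactness there are $p'\le p$ and $q'\le q$ with $\rho(p')=\rho(q')=s$. Then $(p',q')$ extends $(p_0,p_1)$ in $A^{(2)}$ and forces the two interpretations to differ. This contradiction proves the claim, and hence $y\in N[G]$. ∎

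## 5. The model

### 5.1. Construction

Call $\theta$ *indestructible* if it is supercompact and remains so after every $\theta$-directed closed set forcing. By Apter's class version of Laver's theorem [A], we may start from a model $V$ with a proper class of indestructible cardinals.

We may also assume that no inaccessible cardinal is a limit of indestructible cardinals. Indeed, if $\iota$ is such a limit, then $V_\iota$ has a proper class of indestructible cardinals. In that case we pass to $V_\iota$ for the least inaccessible $\iota$ with this last property.

Define cardinals $\mu_\alpha<\kappa_\alpha$ as follows.

* $\mu_0=\omega$ and $\kappa_0=\omega_1$.
* $\mu_{\alpha+1}=\kappa_\alpha$, and $\kappa_{\alpha+1}$ is the least indestructible cardinal above $\kappa_\alpha$.
* For limit $\alpha$, $\mu_\alpha=\sup_{\xi<\alpha}\kappa_\xi$ and $\kappa_\alpha=\mu_\alpha^+$.

For limit $\alpha$, the cardinal $\mu_\alpha$ is singular. In $V$, put
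$$\begin{aligned}
Q_\alpha&=\operatorname{Col}(\kappa_\alpha,{<}\kappa_{\alpha+1})\times S(\kappa_\alpha,\kappa_{\alpha+1}),\\
Q^*_\alpha&=\operatorname{Col}(\kappa_\alpha,{<}\kappa_{\alpha+1})\times R(\kappa_\alpha,\kappa_{\alpha+1},\kappa_\alpha).
\end{aligned}$$
For a bounded interval $E$ of ordinals, let $P_E$ and $P^*_E$ be the full products of these forcings over $E$. There is an exact projection $P_E^*\to P_E$. Lemmas 3.1 and 3.2 give the following facts.

* $P_{<\alpha}$ and $P^*_{<\alpha}$ have size less than $\kappa_{\alpha+1}$.
* $P_{\le\alpha}$, $P^*_{\le\alpha}$ and $P_{<\alpha}\times Q^*_\alpha$ are $\kappa_{\alpha+1}$-cc.
* $P^*_{[\alpha,\beta)}$ is $\kappa_\alpha$-directed closed.

Let $G^*$ be generic for the class product of the $Q^*_\alpha$ with set supports. This is an Easton product with the usual factorization into chain-condition and closed parts. So $V[G^*]$ satisfies ZFC, also with predicates for $V$ and $G^*$. Let $G_E$ be the projection of $G^*_E$, and put
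$$W=\bigcup_\beta V[G_{<\beta}].$$

Easton's lemma, applied to $P_{\le\alpha}\times P^*_{(\alpha,\beta)}$, gives:

**(E)** *Every sequence of ordinals of length less than $\kappa_{\alpha+1}$ in $W$ belongs to $V[G_{\le\alpha}]$.*

Consequently each rank initial segment of $V[G_{<\beta}]$ is eventually constant in $\beta$. Thus $W$ is a transitive, almost universal class in $V[G^*]$ that is closed under the Gödel operations, and so it satisfies ZF. It satisfies Choice because each $V[G_{<\beta}]$ does.

**Lemma 5.1.** *Let $N$ be $V$ or an extension of $V$ by $\kappa_{\alpha+1}$-closed forcing. Let $C$ be $\kappa_\alpha$-closed in $N$. Then every $\mu_\alpha$-sequence of ordinals in $N^{P_{<\alpha}\times C}$ belongs to $N^{P_{<\alpha}}$.*

*Proof.* The models $N$ and $V$ have the same sets of rank below $\kappa_{\alpha+1}$. So the chain conditions and closure properties of the factors below $\alpha$ hold in $N$.

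For $\alpha=0$ the assertion is immediate. For successor $\alpha$ it is Easton's lemma, since $P_{<\alpha}$ is $\kappa_\alpha$-cc.

Let $\alpha$ be a limit. For $\xi<\alpha$, the forcing $P_{<\alpha}\times C$ is a projection of
$$P_{\le\xi}\times\big(P^*_{(\xi,\alpha)}\times C\big).$$
By Easton's lemma, all sequences of ordinals of length less than $\mu_\alpha$ therefore belong to $N^{P_{<\alpha}}$.

Cut a given $\mu_\alpha$-sequence into $\operatorname{cf}\mu_\alpha$ shorter pieces. Each piece belongs to $N^{P_{<\alpha}}$, so the pieces can be coded by ordinals using one well-ordering in that model. The sequence of codes has length $\operatorname{cf}\mu_\alpha<\mu_\alpha$, so it also belongs to that model. ∎

**Lemma 5.2.** *In $W$, we have $\mu_\alpha=\aleph_\alpha$ and $\kappa_\alpha=\aleph_{\alpha+1}$ for every $\alpha$. GCH holds, there are no inaccessible cardinals, and $\mathrm{Reg}(\kappa)$ holds for every regular uncountable $\kappa$.*

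*Proof.* By Lemma 5.1, applied with $C=P^*_{[\alpha,\beta)}$, all $\mu_\alpha$-sequences of ordinals in $W$ belong to $V[G_{<\alpha}]$. In particular $\omega_1$ is preserved.

Each $\kappa_{\alpha+1}$ remains regular by (E) and the chain condition. Suppose that $\alpha$ is a limit and that $\kappa_\alpha$ is not regular in $W$. Its cofinality is then less than the singular cardinal $\mu_\alpha$. By (E), a short cofinal sequence is added by a forcing of size less than $\mu_\alpha$, which is impossible.

The Lévy collapses remove all cardinals between $\kappa_\alpha$ and $\kappa_{\alpha+1}$. This identifies the cardinals of $W$ and shows that all its uncountable limit cardinals are singular.

The cardinal $\kappa_{\alpha+1}$ is inaccessible in $V[G_{<\alpha}]$, and this model contains $\mathcal P(\mu_\alpha)^W$. So in $W$ we have $2^{\mu_\alpha}<\kappa_{\alpha+1}=\mu_\alpha^{++}$. This proves GCH.

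Finally, every $h:\kappa_\alpha\to2$ in $W$ belongs to $V[G_{\le\alpha}]$, by (E). So $\mathrm{Reg}(\kappa_\alpha)$ follows from Lemma 3.2, with $T=P_{<\alpha}\times\operatorname{Col}(\kappa_\alpha,{<}\kappa_{\alpha+1})$. ∎

### 5.2. Solving the systems

**Lemma 5.3.** *$W$ satisfies $\mathrm{Coh}(\mu)$ for every infinite cardinal $\mu$.*

*Proof.* Write
$$\mu=\mu_\alpha,\qquad\kappa=\kappa_\alpha,\qquad\theta=\kappa_{\alpha+1},\qquad L=P_{<\alpha}.$$
Let $\mathcal F=(D,\Lambda,\vec f)$ be a $\mu$-system in $W$. We may assume that its underlying set $X$ is an ordinal. Choose $\beta>\alpha+1$ such that $V[G_{<\beta}]$ contains $\mathcal F$ and an enumeration $\langle x_\varepsilon:\varepsilon<\chi\rangle$ of $\Lambda$, where $\chi\ge\theta$ and repetitions are allowed.

In $V[G_{<\beta}]$ we have:

$(\dagger)$ $D$ is an ultrafilter on $\mu$ of size less than $\theta$, and any fewer than $\theta$ members of $\Lambda$ are contained in a single member.

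We apply Lemma 4.1 twice.

**Step 1: restoring the column indices.** Consider the exact projection
$$L\times P^*_{[\alpha,\beta)}\longrightarrow L\times P_{[\alpha,\beta)}.$$
By Lemma 3.1, its fibre square is isomorphic to a dense subset of $L\times C$ for a $\kappa$-closed forcing $C$. Lemma 5.1 therefore gives hypothesis (i) of Lemma 4.1.

So it suffices to solve $\mathcal F$ in $V[K]$, where $K$ is an arbitrary generic for $L\times P^*_{[\alpha,\beta)}$ that projects to $G_{<\beta}$. Fix such a $K$. Write
$$N=V[K_{(\alpha,\beta)}],\qquad B=L\times Q^*_\alpha,\qquad V[K]=N[H],$$
where $H$ is $B$-generic over $N$. The model $N$ is a $\theta$-directed closed extension of $V$. Hence $\theta$ is supercompact in $N$, and the definition of $Q^*_\alpha$ gives the same forcing in $N$ as in $V$.

Statement $(\dagger)$ still holds in $N[H]$. Indeed, no subsets of $\mu$ have been added, by Lemma 5.1. By Easton's lemma, every subset of $\chi$ of size less than $\theta$ in $N[H]$ belongs to $V[H]$. By the $\theta$-chain condition, it is covered by a set of size less than $\theta$ in $V$. So $\Lambda$ keeps its directedness, and $\mathcal F$ is a $\mu$-system in $N[H]$.

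**Step 2: a second projection.** In $N$, take an elementary embedding $j:N\to M$ with critical point $\theta$, such that $\theta'=j(\theta)>\chi$ and $M$ is closed under $\chi$-sequences. Then $j$ fixes $B$ pointwise, and
$$j(B)=L\times\operatorname{Col}(\kappa,{<}\theta')\times R(\kappa,\theta',\kappa).$$
The last two factors are computed in the same way in $M$ and $N$.

Let $A$ be the set of conditions in $j(B)$ in whose last coordinate every row equals some row with index below $\theta$. This set is dense, since rows can be duplicated at unused indices below $\theta$. Define $\rho:A\to B$ by restricting the Lévy coordinate and the set of row indices to $\theta$. This map is order-preserving and onto, and $p\le\rho(p)$ in $j(B)$.

To see that $\rho$ is exact, suppose $s\le\rho(p)$. For each $\xi\in u^p\setminus\theta$, choose $e(\xi)\in u^p\cap\theta$ with $b^p_\xi=b^p_{e(\xi)}$. Form $q$ by adding to $s$ the part of the Lévy coordinate of $p$ from $\theta$ onwards, together with the rows
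$$b^q_\xi=b^s_{e(\xi)}\qquad(\xi\in u^p\setminus\theta).$$
Each $b^s_{e(\xi)}$ has no conflicts at or above $\gamma^p$ with the columns indexed by $v^p$, so neither does its copy. Hence $q\in A$, $q\le p$ and $\rho(q)=s$.

Let $Y_0,Y_1$ be disjoint copies of $[\theta,\theta')$. The fibre square $A^{(2)}$ is isomorphic to the set of conditions in
$$L\times\operatorname{Col}(\kappa,{<}\theta)\times\operatorname{Col}(\kappa,[\theta,\theta'))^2\times R(\kappa,\theta\sqcup Y_0\sqcup Y_1,\kappa)$$
in whose last coordinate every row equals a row indexed in $\theta$. This set is dense, and all factors other than $L$ are $\kappa$-closed. By Lemma 5.1, hypothesis (i) of Lemma 4.1 holds for $\rho$ and $H$.

**Step 3: finding a solution.** We verify hypothesis (ii). Let $K'$ be any $A$-generic filter over $N$ that projects to $H$, and let $H'$ be the filter it generates in $j(B)$. Since $p\le\rho(p)$ for all $p\in A$, we have $j[H]=H\subseteq H'$. So in $N[K']$ the embedding lifts to
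$$j:N[H]\to M[H'].$$
Since $|D|<\theta$ and $j$ fixes every subset of $\mu$, we have $j(D)=D$.

Since $j\restriction\chi\in M$, the sequence $\langle j(x_\varepsilon):\varepsilon<\chi\rangle$ belongs to $M[H']$. Its length is less than $j(\theta)$. By $(\dagger)$ and elementarity, some $y\in j(\Lambda)$ includes $j(x)$ for every $x\in\Lambda$. For $i<\mu$ define
$$f(i)=\{a\in X:j(a)\in j(\vec f)_y(i)\}.$$

Fix $x\in\Lambda$. By elementarity, the set of $i$ such that
$$j(f_x)(i)=j(\vec f)_y(i)\cap j(x)$$
belongs to $j(D)=D$. For such $i$ and for $a\in x$,
$$a\in f_x(i)\iff j(a)\in j(f_x)(i)\iff a\in f(i).$$
Thus $f$ is a solution in $N[K']$.

Lemma 4.1 now gives a solution in $N[H]=V[K]$. By Step 1 there is a solution in $V[G_{<\beta}]$, and hence in $W$. ∎

By Lemmas 5.2 and 5.3, the model $W$ satisfies the hypotheses of Lemma 2.2. Proposition 2.4 completes the proof of the Theorem. ∎

## 6. The two obstacles

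This section is not used in the proof of the Theorem. We rely on the theorem of Brenner and Monk [BM] that, for regular uncountable $\lambda$, a tree algebra has a chain of size $\lambda$ if and only if its tree does.

**Nonregular ultrafilters give counterexamples.** Under GCH, any measurable cardinal $\kappa$ refutes (b) for Boolean algebras. So the supercompact cardinals cannot survive in a model of the Theorem's conclusion.

To see this, choose a normal measure $U$ on $\kappa$ such that $\kappa$ is not measurable in the ultrapower $M$. In $M$, enumerate $\mathcal P(\kappa)$ as $\langle A_\xi:\xi<\kappa^+\rangle$. Put $A_\xi^1=A_\xi$ and $A_\xi^0=\kappa\setminus A_\xi$. Let $T\in M$ be the tree of all $s\in2^{<\kappa^+}$ such that any fewer than $\kappa$ of the sets $A_\xi^{s(\xi)}$ have an intersection of size $\kappa$.

In $M$, this tree has no chain of size $\kappa^+$, since such a chain would give a measure on $\kappa$. In $V$, the measure $U$ gives such a chain, because $M$ is closed under $\kappa$-sequences. Represent the tree algebra of $T$ in $M$ as $\prod B_i/U$. Then $\operatorname{Depth}(B_i)\le i$ almost everywhere, so
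$$\Big|\prod\operatorname{Depth}(B_i)/U\Big|\le\kappa<\operatorname{Depth}\Big(\prod B_i/U\Big).$$

**Large cardinals are necessary.** Statement (b), even for Boolean algebras and countable index sets, implies the Axiom of Determinacy in $L(\mathbb R)$. This follows from a version of Shelah's example [S2].

Let $\nu=\beth_{\omega_1}$, so $\nu^\omega=\nu$. If $\square_\nu$ holds, there is a subadditive colouring $c:[\nu^+]^2\to\omega$ that is unbounded on the pairs from every unbounded set; see [LR]. Subadditivity says that each relation "$\alpha<\beta$ and $c(\alpha,\beta)\le n$" is a tree order. These trees have no chains of size $\nu^+$, so their tree algebras have depth at most $\nu$. In any nonprincipal ultraproduct of these algebras, the complements of the cones form a strictly increasing $\nu^+$-sequence.

Hence (b) implies that $\square_\nu$ fails. By Steel's theorem [St], the failure of square at a singular strong limit cardinal implies determinacy in $L(\mathbb R)$. We do not determine the exact consistency strength of (b).

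## References

[A] A. W. Apter, *Laver indestructibility and the class of compact cardinals*, J. Symbolic Logic 63 (1998).

[BM] G. Brenner and J. D. Monk, *Tree algebras and chains*, Lecture Notes in Math. 1004, Springer, 1983.

[D] H.-D. Donder, *Regularity of ultrafilters and the core model*, Israel J. Math. 63 (1988), 289–322.

[FMS] M. Foreman, M. Magidor and S. Shelah, *Martin's maximum, saturated ideals and nonregular ultrafilters II*, Ann. of Math. 127 (1988), 521–545.

[G] G. Goldberg, *Some combinatorial properties of Ultimate L and V*, arXiv:2007.04812.

[GoS] M. Golshani and S. Shelah, *On cuts in ultraproducts of linear orders I*, arXiv:1510.06278.

[GS1] S. Garti and S. Shelah, *Depth of Boolean algebras*, Notre Dame J. Formal Logic 52 (2011), 307–314.

[GS2] S. Garti and S. Shelah, *Depth⁺ and Length⁺ of Boolean algebras*, arXiv:1303.3704.

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

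[KS] S. Koppelberg and S. Shelah, *Densities of ultraproducts of Boolean algebras*, Canad. J. Math. 47 (1995).

[L] C. Lambie-Hanson, *Squares and narrow systems*, arXiv:1510.04067.

[LR] C. Lambie-Hanson and A. Rinot, *Knaster and friends III: Subadditive colorings*, J. Symbolic Logic 88 (2023).

[LRZ] C. Lambie-Hanson, A. Rinot and J. Zhang, *Squares, ultrafilters and forcing axioms*, arXiv:2401.15693.

[M1] J. D. Monk, *Cardinal Invariants on Boolean Algebras*, Progress in Mathematics 142, Birkhäuser, 1996.

[M2] J. D. Monk, *Concerning problems about cardinal invariants on Boolean algebras*, arXiv:math/0401343.

[RS] A. Rosłanowski and S. Shelah, *Cardinal invariants of ultraproducts of Boolean algebras*, arXiv:math/9703218.

[S1] S. Shelah, *Special subsets of ${}^{\operatorname{cf}(\mu)}\mu$, Boolean algebras and Maharam measure algebras*, Topology Appl. 99 (1999).

[S2] S. Shelah, *More constructions for Boolean algebras*, Arch. Math. Logic 41 (2002), 401–441.

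[S3] S. Shelah, *The depth of ultraproducts of Boolean algebras*, Algebra Universalis 54 (2005), 91–96.

[St] J. R. Steel, *PFA implies $\mathrm{AD}^{L(\mathbb R)}$*, J. Symbolic Logic 70 (2005).
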